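# Isolated circuits and indispensable syzygies of lattice ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charalambous and Thoma proved that the generalized Scarf complex of a lattice ideal lies in every simple minimal free resolution. We prove this for a larger complex, obtained by replacing connected components of gcd-complexes with isolated circuits. No criterion depending only on the gcd-complex gives more. We also characterize the maximum indispensable and strongly indispensable complexes, and the lattice ideals whose entire resolution is indispensable. Recognizing an individual indispensable syzygy is shown to be coNP-hard. Finally, for every $t$ we construct a toric ideal whose resolution agrees with its Scarf complex for exactly $t$ steps.

## 1. Introduction

### Definitions

Let $R=\Bbbk[x_1,\dots,x_n]$, with $\Bbbk$ any field, and let $\mathfrak m=(x_1,\dots,x_n)$. Let $I=I_L$ be the ideal of a lattice $L\subset\mathbb Z^n$ with $L\cap\mathbb N^n=0$. All complexes of $R$-modules are free, are graded by $\mathbb Z^n/L$, come with homogeneous bases, and begin with $F_0=R$. Write $Z_j(F)=\ker\partial_j$ for $j\ge1$, and $Z_0(F)=I$.

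Let $Y$ be a subspace of a vector space with a distinguished basis. A *circuit* of $Y$ is a nonzero vector of inclusion-minimal support. A nonzero $z\in Y$ is *isolated* if the restriction of every $y\in Y$ to $\operatorname{supp}z$ is a scalar multiple of $z$. Equivalently, $z$ is a circuit, and every circuit whose support meets $\operatorname{supp}z$ is proportional to $z$.

We apply these notions to $Z_j(F)_b$. The distinguished basis consists of the *terms* $x^uE$, where $E$ is a basis element of $F_j$. An element of $F_j$ is *primitive* if no variable divides it.

The following definitions are from [CT1, CT2]. A minimal resolution of $R/I$ is *simple* if the boundary of each basis element of positive homological degree is a circuit. An *embedding* is an injective graded chain map that is the identity on $R$ and sends basis elements to scalar multiples of basis elements. A complex is *indispensable* if it embeds in every simple minimal resolution. It is *strongly indispensable* if it embeds in every minimal resolution.

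The *fiber* $C_b$ is the set of monomials of degree $b$. Its *gcd-complex* $\Delta_b$ consists of $\emptyset$ and the subsets $\tau\subset C_b$ with $\gcd\tau\ne1$. Simplices are oriented lexicographically, and $[\tau]$ denotes $\{m/\gcd\tau:m\in\tau\}$. A fiber is *basic* if $\Delta_b$ consists of exactly its proper subsets.

### Previous results

* Peeva and Sturmfels [PS] built the Scarf complex $\mathbf{Sc}$ from the basic fibers. It is strongly indispensable, and it is a resolution when $I$ is generic.
* Charalambous and Thoma [CT1, Theorem 5.2] proved that the generalized Scarf complex $\mathbf{GSc}\supset\mathbf{Sc}$ is indispensable. Its additional basis elements come from connected components of the $\Delta_b$ that are boundaries of simplices with at least three vertices.
* In [CT2, §4] they proved that the Koszul complex of a complete intersection with incomparable generator degrees is indispensable. They also showed that strongly indispensable basis elements are rigid in the sense defined below, and that a whole resolution is strongly indispensable exactly when all its basis elements are rigid. This last criterion has been applied to families of semigroups in [BFS, SS].
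* For generators, Charalambous, Thoma and Vladoiu [CTV, §3] showed that indispensable binomials are recognized in polynomial time by comparing the monomials of a binomial generating set.

To my knowledge, $\mathbf{GSc}$ is the largest indispensable complex previously constructed for arbitrary lattice ideals.

The paper [CT1] ends with five questions, paraphrased here.

1. When is $\mathbf{Sc}$ a resolution?
2. What is the maximum (strongly) indispensable complex?
3. When is that complex a resolution?
4. Is there a $t$ such that $\mathbf{Sc}$ is a resolution whenever the minimal syzygies in the first $t$ steps come from basic fibers?
5. Is there a $t$ such that the existence of an indispensable complex of length $t$ forces the whole resolution to be indispensable?

### New results

A **Scarf circuit** of $\Delta_b$ is a reduced simplicial cycle over $\Bbbk$, of dimension $d\geq0$, that is isolated in the space of all reduced $d$-cycles and is not a boundary. For example, the one-dimensional Scarf circuits are the cycles that form a block of the graph of $\Delta_b$, other than filled triangles.

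**Theorem A.**

1. If $z=\sum z_\tau\tau$ is a Scarf circuit, then $[\tau]$ is a basic fiber whenever $z_\tau\neq0$. Let $\mathbf C_0=R$. For each Scarf circuit $z$ of each $\Delta_b$, up to scalars, give $\mathbf C_{\dim z+1}$ a basis element $E_z$ of degree $b$, with
$$\partial E_z=\sum_\tau z_\tau\gcd(\tau)\,E_{[\tau]}.$$
Here $E_{\{1\}}=1$, and $E_C=E_{\partial C}$ for any other basic fiber $C$. Then $\mathbf C$ is an indispensable complex containing $\mathbf{GSc}$.
2. Every finite simplicial complex other than a full simplex occurs as $\Delta_b$ for a toric ideal all of whose indispensable basis elements of degree $b$ lie in $\mathbf C$.
3. For all $i,s\ge2$ there are a toric ideal and a degree $b$ such that $\mathbf C_i$ has $s$ basis elements of degree $b$, while neither $\mathbf{GSc}$ nor any strongly indispensable complex has one.

Let $E$ be a basis element of $F_i$, $i\ge1$, of degree $b$, in a minimal resolution $F$.

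* $E$ is *rigid* if $\dim (F_i)_b=1$. Equivalently, $\beta_{i,b}=1$ and $b$ is a minimal $i$-th Betti degree.
* $E$ is *private* if no term of $\partial E$ is a monomial multiple of a term of $\partial E'$, for any other basis element $E'$ of $F_i$. The multiplier $1$ is included.

**Theorem B.** There are a maximum indispensable complex $\mathbf M$ and a maximum strongly indispensable complex $\mathbf S$.

1. In any minimal resolution, $\mathbf S$ is the largest subcomplex spanned by $1$ and rigid basis elements.
2. The boundaries of the basis elements of $\mathbf M_i$ are, up to scalars, exactly the primitive homogeneous cycles of $\mathbf M_{i-1}$ that are isolated in every simple minimal resolution.
3. The complex $\mathbf A$, constructed in Section 3 from any one simple minimal resolution $F$, satisfies $\mathbf C+\mathbf S\subset\mathbf A\subset\mathbf M$. If $\mathbf M_{<i}=F_{<i}$, then $\mathbf A_i=\mathbf M_i$, and this module is spanned by the private basis elements of $F_i$.
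4. $\mathbf M$ is a resolution if and only if some minimal resolution, equivalently every simple one, has the following property: *in each row of each differential matrix, no monomial of one entry divides a monomial of another entry.*

Criterion (2) refers to all simple resolutions. Unless P = NP, it cannot be replaced by a polynomial-time test, even when the fiber is listed explicitly.

**Theorem C.** Over any fixed field, it is coNP-hard to decide whether a given cycle in $(\mathbf{Sc}_3)_b$ is, up to a scalar, the boundary of a basis element of $\mathbf M_4$. This holds for toric ideals whose lattice is generated by the exponent differences of $C_b$, with $C_b$ given as a list of squarefree monomials.

**Theorem D.** For every $t\ge1$ there is a standard graded toric ideal of codimension $t+2$ whose minimal resolution agrees with $\mathbf{Sc}$ in homological degrees at most $t$, but for which some degree $b$ has $\beta_{t+1,b}=t+2$ and carries no basis element of $\mathbf M$.

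Theorem B answers Questions 2 and 3, with the limitation expressed by Theorem C. Theorem D answers Questions 4 and 5 negatively. We do not settle Question 1; see [Sa] for monomial curves.

## 2. An exchange lemma

We use two elementary facts.

First, every vector of $Y$ is a sum of circuits supported inside its support. To see this, subtract a circuit so as to cancel one coordinate, and repeat. By Nakayama's lemma, each $Z_j(F)$ therefore has a minimal generating set of circuits. So every simple partial minimal resolution extends to a simple minimal resolution [CT1, §3].

Second, a monomial multiple of a circuit of $Z_j(F)$ is a circuit, because $x^uy\in Z_j(F)$ implies $y\in Z_j(F)$.

**Lemma 1.** Let $F$ be a minimal resolution, let $Z=Z_{i-1}(F)$, and let $0\neq z\in Z_b$. The following are equivalent:

(a) Every minimal generating set of $Z$ consisting of circuits contains a scalar multiple of $z$.

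(b) $z$ is primitive and isolated in $Z_b$.

Both hold if $z=\partial E$ with $E$ private. Conversely, if $F$ is simple and they hold for $\partial E$, then $E$ is private.

*Proof.* Assume (b), and take a generating set as in (a). The space $Z_b$ is spanned by monomial multiples $x^ug$ of the generators, and these multiples are circuits. One of them meets $\operatorname{supp}z$, so it is proportional to $z$. Primitivity gives $u=0$. This proves (a).

Suppose $E$ is private of degree $b$. Then $Z_b$ is spanned by $\partial E$ and by vectors $x^u\partial E'$ whose supports avoid that of $\partial E$. Hence $\partial E$ is isolated. It is primitive because it is a minimal generator.

Now suppose the boundaries of the basis of $F_i$ are circuits and $E$ is not private. Some $x^u\partial E'$, with $E'\neq E$, shares a term $\tau$ with $\partial E$. Choose $\lambda$ so that
$$y=\partial E-\lambda x^u\partial E'$$
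does not involve $\tau$. In the given basis of $Z/\mathfrak mZ$, the class of $y$ has $\partial E$-coordinate $1$. Write $y$ as a sum of circuits not involving $\tau$. One of them has nonzero $\partial E$-coordinate and can replace $\partial E$. The resulting minimal generating set contains no scalar multiple of $\partial E$, so (a) fails for $\partial E$.

Finally, assume (a), and rechoose the basis of $F_i$ so that its boundaries are circuits. Then $z$ is proportional to some $\partial E$. By the preceding paragraph $E$ is private, so (b) holds. ∎

**Proof of Theorem B(1) and (2).** In a minimal resolution, the boundaries of the basis elements of $F_i$, $i\geq 1$, are linearly independent over $\Bbbk$. By induction on $i$, an embedding into a minimal resolution is therefore unique. We may thus regard an indispensable complex as a based subcomplex of every simple minimal resolution.

Call a homogeneous cycle of an indispensable complex *forced* if, in every simple minimal resolution, it is a nonzero scalar multiple of the boundary of a basis element. Start with $\mathbf M_0=R$. Form $\mathbf M_i$ by adjoining one basis element for each forced cycle of $\mathbf M_{i-1}$, up to scalars. By induction, $\mathbf M$ is indispensable and every indispensable complex embeds in it.

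By Lemma 1, a primitive cycle that is isolated in every simple minimal resolution is forced. Conversely, suppose $z$ fails (b) in a simple resolution $F$. Continue $F_{<i}$ using a minimal generating set of circuits that contains no scalar multiple of $z$. The resulting simple resolution shows that $z$ is not forced. This proves (2).

For (1), an isomorphism between minimal resolutions sends a rigid basis element to a scalar multiple of a basis element, since the relevant graded piece is one-dimensional. So the stated subcomplex is strongly indispensable.

The converse is the argument of [CT2]. If $E$ is not rigid, replace it by a homogeneous element $E+x^uE'$ with $E'\ne E$. The lower bases are unchanged, and no basis element now has boundary proportional to $\partial E$. So $E$ lies in no strongly indispensable complex. ∎

## 3. Transferring isolation between resolutions

Let $T$ be any free resolution of $R/I$, not necessarily minimal, and let $G$ be a based subcomplex. Put
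$$Y=\bigl(Z_{i-1}(T)\cap\mathfrak mT_{i-1}\bigr)_b .$$
An element $z\in Y\cap G_{i-1}$ is **anchored in $(T,G)$** if:

* **(A1)** $z$ is primitive and isolated in $Y$.
* **(A2)** Whenever $x^uE'$ is a term of an element of $Y$ and $E'\notin G$, the monomial $x^u$ divides none of the monomials occurring in $z$.

If $T$ is minimal, then $Y=Z_{i-1}(T)_b$. Enlarging $G$ preserves both conditions.

**Lemma 2.** Let $G$ be a based subcomplex of both $T$ and a minimal resolution $F$. If $z$ is anchored in $(T,G)$, then it is anchored in $(F,G)$. In particular, if $G$ is indispensable, then $z$ is forced.

*Proof.* Extend the identity of $G$ to a graded chain map $\phi:T\to F$ by lifting on the remaining basis elements. Choose a comparison map $\psi:F\to T$. Minimality of $F$ implies that $\phi\psi$ is an automorphism and that $\psi(Z_{i-1}(F)_b)\subset Y$. Hence
$$\phi(Y)=Z_{i-1}(F)_b.$$

The monomials dividing none of the monomials of $z$ span an ideal $J$. By (A2), each $y\in Y$ has the form $g+y'$ with $g\in G$ and $y'\in JT$. Then $\phi(y)=g+\phi(y')$, with $\phi(y')\in JF$. This gives (A2) in $F$.

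No term of $z$ has its monomial in $J$. So $y$, $g$ and $\phi(y)$ have the same restriction to $\operatorname{supp}z$. This gives (A1) in $F$.

The last assertion follows from Lemma 1. ∎

We apply this to the Taylor resolution $T$ of $R/I$ [BS, Proposition 3.10]. The module $T_j$ has a basis element $E_C$ for each $(j+1)$-subset $C$ of a fiber with $\gcd C=1$. The correspondence
$$\gcd(\tau)E_{[\tau]}\longleftrightarrow\tau$$
identifies $T_b$ with the chain complex of the full simplex on $C_b$. It identifies $(\mathfrak mT)_b$ with the chain complex of $\Delta_b$. Thus $Y$ is the space of reduced $(i-1)$-cycles of $\Delta_b$, and
$$\beta_{i,b}=\dim\widetilde H_{i-1}(\Delta_b;\Bbbk)\qquad(i\ge1).$$
The complex $\mathbf{Sc}$ is spanned by the $E_C$ with $C$ a basic fiber.

**Lemma 3.** Let $\tau$ be a nonempty facet of $\Delta_b$ such that, for each $m\in\tau$, the set $\tau\setminus m$ lies in another facet. Then $[\tau]$ is a basic fiber.

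*Proof.* By maximality, $\tau$ contains every monomial of $C_b$ divisible by $\gcd\tau$. Thus $[\tau]$ is a whole fiber, with gcd $1$. If $|\tau|=1$, we are done.

Otherwise, let $\tau'\neq\tau$ be a facet containing $\tau\setminus m$. Then $\gcd\tau'$ divides $\gcd(\tau\setminus m)$. It does not divide $m$, since $m\notin\tau'$. Hence $\gcd(\tau\setminus m)\neq\gcd\tau$, as required. ∎

**Proof of Theorem A(1).** Let $z$ be a Scarf circuit of dimension $i-1$, and let $\tau\in\operatorname{supp}z$. Suppose $\rho=\tau\cup\{m\}$ were a larger face. Then $\partial\rho$ would be a circuit meeting $\operatorname{supp}z$, so $z$ would be a boundary. Hence every face in $\operatorname{supp}z$ is a facet.

Since $\partial z=0$, Lemma 3 applies to each of these facets. Thus $z\in\mathbf{Sc}_{i-1}$. The boundary of a basic fiber with at least two elements is a Scarf circuit, so $\mathbf C$ is a well-defined complex containing $\mathbf{Sc}$.

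We check that $z$ is anchored in $(T,\mathbf{Sc}_{<i})$. It is isolated by definition. Its support contains two distinct facets. Their gcds are coprime, since otherwise their union would be a face. So $z$ is primitive.

For (A2), a term of an element of $Y$ corresponds to a face $\rho$ with $i$ vertices. Suppose $\gcd\rho$ divides $\gcd\tau$ for some $\tau\in\operatorname{supp}z$. Then $\rho\cup\tau$ is a face, so $\rho=\tau$. The term therefore belongs to $\mathbf{Sc}$.

Inductively, $\mathbf C_{<i}$ is indispensable, and so is its subcomplex $\mathbf{Sc}_{<i}$. By Lemma 2, every Scarf circuit of dimension $i-1$ is forced. Hence $\mathbf C_{\le i}$ is indispensable.

Finally, suppose a connected component of $\Delta_b$ is the boundary of a simplex with at least three vertices. Its fundamental cycle is isolated and is not a boundary. Thus $\mathbf{GSc}\subset\mathbf C$. ∎

**The complex $\mathbf A$.** Fix a simple minimal resolution $F$ and set $\mathbf A_0=R$. Let $\mathbf A_i$ be spanned by the basis elements whose boundaries are anchored in $(F,\mathbf A_{<i})$. By Lemma 1, these are the private elements $E$ such that $\partial E$ lies in $\mathbf A_{i-1}$ and satisfies (A2).

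**Proof of Theorem B(3) and (4).** By Lemmas 1 and 2 and induction, $\mathbf A$ is indispensable and independent of $F$.

Scarf circuits of dimension $i-1$ are anchored in $(F,\mathbf{Sc}_{<i})$, so $\mathbf C\subset\mathbf A$ by induction. If $E$ is rigid of degree $b$, then $Z_{i-1}(F)_b=\Bbbk\,\partial E$. So $\partial E$ is anchored as soon as it lies in $\mathbf A_{i-1}$. This gives $\mathbf S\subset\mathbf A$.

Every basis element of $\mathbf M_i$, $i\ge1$, is private in $F$, by (2) and Lemma 1. If $\mathbf A_{<i}=F_{<i}$, then (A2) is vacuous, and every private element of $F_i$ belongs to $\mathbf A_i$. Induction completes the proof of (3).

The matrix condition in (4) says that all basis elements of positive homological degree are private. A minimal resolution with this property is simple by Lemma 1, and it equals $\mathbf M$ by (3). Conversely, if $\mathbf M$ is a resolution, it equals every simple minimal resolution, by comparison of ranks. All those basis elements are then private. ∎

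**Example.** The Koszul complex of $(ab-p,\ cd-q,\ ac-r,\ bd-s)$ satisfies the condition in (4), so it equals $\mathbf A$. Its element $e_1\wedge e_2$ has the same degree as $e_3\wedge e_4$, so it is not in $\mathbf S$. Its boundary involves the edge $\{abcd,pcd\}$, which is not a facet because $c$ also divides $acs$. So it is not in $\mathbf C$. Thus $\mathbf A$ can be strictly larger than $\mathbf C+\mathbf S$.

## 4. Prescribed fibers, optimality and hardness

### 4.1. A realization construction

The following is a toric version of the constructions of monomial ideals with a prescribed lcm-lattice or Scarf complex in [Ph, PV].

Let $P$ be a finite set with $|P|\geq2$. Let $\mathcal F$ be a family of subsets of $P$ that is closed under intersection and contains $\emptyset$, $P$ and all singletons. Take a variable $x_X$ for each $X\in\mathcal F\setminus\{\emptyset,P\}$, and set
$$m_p=\prod_{X\ni p}x_X\qquad(p\in P).$$
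Let $L$ be generated by the differences of the exponent vectors of the $m_p$.

Projection to the singleton coordinates maps $L$ isomorphically onto $\{c\in\mathbb Z^P:\sum c_p=0\}$. Consequently:

* $L$ is saturated and $L\cap\mathbb N^n=0$;
* $\{m_p:p\in P\}$ is a whole fiber $C_b$;
* a monomial involving no singleton variable is alone in its fiber.

For nonempty $X\in\mathcal F$, put $g_X=\gcd(m_p:p\in X)$. Then $g_X\mid g_{X'}$ if and only if $X'\subset X$.

Let $F$ be a minimal resolution, and let $gE$ be a term of degree $b$ in positive homological degree. The fiber $C_{\deg E}$ has gcd $1$ and at least two elements, and
$$g\,C_{\deg E}=\{m_p:g\mid m_p\}.$$
Hence $g=g_X$ for some $X\in\mathcal F$ with $|X|\ge2$. This monomial is alone in its fiber, so $E$ contributes only one term of degree $b$. Call that term a *cell with label $X$*, of dimension equal to the homological degree of $E$. The $0$-cells are the $m_p$, with labels $\{p\}$.

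Multiplication by $g_X$ identifies $F_{b-\deg g_X}$ with the span of the cells whose labels lie in $X$. By minimality, cycles in this span use only labels properly contained in $X$. Nakayama's lemma gives the following description, for $|X|\geq 2$.

> **(∗)** The boundaries of the $j$-cells with label $X$ represent a basis of $\widetilde H_{j-1}$ of the complex of cells with labels properly contained in $X$. Conversely, all successive choices of such representatives by circuits occur in simple minimal resolutions.

For the converse, note that minimal generators can be chosen independently in each degree. We choose arbitrary minimal generating circuits in the remaining degrees.

If $\mathcal F$ contains a simplicial complex $\Gamma$, then (∗) shows inductively that the cells with labels in $\Gamma$ are its faces, with their simplicial boundaries up to scaling. They belong to $\mathbf{Sc}$.

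**Proof of Theorem A(2) and (3).** Let $\Gamma$ have vertex set $P\notin\Gamma$, and take $\mathcal F=\Gamma\cup\{P\}$. Then $\Delta_b=\Gamma$. In every minimal resolution, $Z_{i-1}(F)_b$ is the space of reduced $(i-1)$-cycles of $\Gamma$. The boundary of an indispensable basis element of degree $b$ is isolated by Theorem B(2). It is nonzero in the homology of $\Gamma$ by (∗). So it is a Scarf circuit, which proves (2).

For (3), let $\Gamma$ consist of $s$ triangulated $(i-1)$-spheres glued at one vertex. Its Scarf circuits are the $s$ fundamental cycles. Since $\Gamma$ is connected and is not the boundary of a simplex, $\mathbf{GSc}$ has no basis element of degree $b$. The only nonzero Betti number of degree $b$ is $\beta_{i,b}=s\geq 2$, so $\mathbf S$ has none either. ∎

### 4.2. Proof of Theorem C

A path in an edge-colored graph is *rainbow* if its colors are distinct. Deciding whether two given vertices $s\neq s'$ are joined by a rainbow path is NP-hard (cf. [CFMY]).

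For completeness, here is a reduction from SAT. Use the literal occurrences as colors, and join the following graphs in series. For each variable, take two parallel paths, colored by its positive and its negative occurrences respectively. An empty path is replaced by an edge of a fresh color. For each clause, take parallel edges colored by its literal occurrences. A rainbow path uses up the colors of one literal of each variable, which we declare false. It must then choose a true literal in every clause.

Subdivide each edge into three, giving the outer edges fresh colors. Attach a pendant edge of a fresh color at the start, and call its free end $s$. We may thus assume that the graph $\mathcal K$ is simple and connected, that adjacent edges have different colors, and that $s$ has degree one.

**Construction.** For each color $\kappa$, form a tree $U_\kappa$ with root $r_\kappa$. For every edge $e=uv$ of color $\kappa$, the tree has one *leg*: a path of two edges starting at the root, with edges named $(e,u)$ and $(e,v)$. Different trees are disjoint.

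For a vertex $v$ of $\mathcal K$, the edges $(e,v)$ lie in different trees. Join them cyclically by paths of length two through new vertices, obtaining a cycle $O_v$. These cycles are edge-disjoint, and $O_s$ is a triangle. Let $U=\bigcup_vO_v$.

Using new vertices $a,a_v,w_\kappa,d_\kappa$, let $\Gamma'$ be the union of:

* the cone $a*U$;
* the cones $a_v*O_v$ for $v\neq s$;
* the solid tetrahedron $\theta$ on $a$ and the vertices of $O_s$;
* the cones $d_\kappa*\gamma_\kappa$, where $\gamma_\kappa$ is the three-edge cycle on $a,w_\kappa,r_\kappa$.

Let $X$ be the vertex set of $\Gamma'$. Put $\Sigma_s=\partial\theta$. For $v\ne s$, let $\Sigma_v$ be the fundamental cycle of the sphere $(a*O_v)\cup(a_v*O_v)$.

Add two new vertices $o,o'$, and set
$$P=X\cup\{o,o'\},\qquad \sigma=\theta\cup\{o\},\qquad \Gamma=\Gamma'\cup\partial\sigma\cup(o'*\Sigma_{s'}).$$
Let $X_\kappa$ consist of $a$, $w_\kappa$ and the vertices of $U_\kappa$. The family
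$$\mathcal F=\Gamma\cup\{X_\kappa\}_\kappa\cup\{X,P\}$$
is closed under intersection and has polynomial size. Apply §4.1 to it.

The cycle $\partial\sigma$ belongs to $(\mathbf{Sc}_3)_b$. It is primitive, because $P$ is the only member of $\mathcal F$ containing $\sigma$. We show that it is forced exactly when there is no rainbow path from $s$ to $s'$. To do so, we list the choices allowed by (∗) in a simple resolution.

**Label $X_\kappa$.** The subcomplex of $\Gamma$ on $X_\kappa$ is $a*U_\kappa$ together with the path $a,w_\kappa,r_\kappa$. It is homotopy equivalent to a circle. So there is exactly one cell $h_\kappa$ with this label, and it has dimension two.

Its boundary can be any graph cycle of this subcomplex through $w_\kappa$. Such a cycle runs through $a,w_\kappa,r_\kappa$, follows an initial segment $\pi_\kappa$ of a leg, and returns to $a$. The segment may have length zero. Call an edge of $\mathcal K$ *selected* if its whole leg is $\pi_\kappa$. At most one edge of each color is selected.

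**Label $X$.** Let $\mathcal Z$ be the space of $2$-cycles on $\Gamma'$ and the cells $h_\kappa$. Let $\Theta_\kappa\in\mathcal Z$ be the cycle formed by $h_\kappa$, $d_\kappa*\gamma_\kappa$ and $a*\pi_\kappa$.

The $\Sigma_v$ and $\Theta_\kappa$ form a basis of $\mathcal Z$. Indeed, each has a *marker* cell occurring in none of the others: a triangle containing $a_v$, the triangle bounded by $O_s$, or $h_\kappa$. Consider a cycle involving no marker. It has no triangle containing $a_v$, as one sees by going around the cone. It has none containing $d_\kappa$, as one sees by starting at the edge $aw_\kappa$. It is therefore a $2$-cycle on the cone over a graph, and so it vanishes. The markers also show that these basis vectors are circuits.

By (∗), the boundaries of $\theta$ and of the $3$-cells with label $X$ form a basis $\mathcal B$ of $\mathcal Z$. Any basis of circuits containing $\Sigma_s$ can occur.

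**Label $P$.** Let $f$ be the unique combination of these $3$-cells, including $\theta$, with $\partial f=\Sigma_{s'}$. Then $Z_3(F)_b$ has basis
$$\partial\sigma,\qquad o'*\Sigma_{s'}-f.$$
To see this, subtract multiples of these two cycles to remove all cells containing $o$ or $o'$. The remaining cells have independent boundaries.

Hence $\partial\sigma$ is isolated if and only if $f$ does not involve $\theta$. By Theorem B(2), $\partial\sigma$ fails to be forced exactly when, for some choices of the $\pi_\kappa$ and $\mathcal B$, the expansion of $\Sigma_{s'}$ in $\mathcal B$ involves $\Sigma_s$.

**Comparison with rainbow paths.** The $\Sigma_v$ have pairwise disjoint supports, and so do the $\Theta_\kappa$. If an edge $uv$ of color $\kappa$ is selected, then $\Theta_\kappa$ shares one triangle with $\Sigma_u$, one with $\Sigma_v$, and none with the others. Otherwise it meets at most one $\Sigma_v$.

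Suppose there is no rainbow path. Then the selected edges never connect $s$ to $s'$. So $\mathcal Z$ splits into two summands with disjoint supports, one containing $\Sigma_s$ and the other containing $\Sigma_{s'}$. Every circuit lies in one summand. Hence the expansion of $\Sigma_{s'}$ never involves $\Sigma_s$.

Conversely, select the edges of a rainbow path $s=v_0,\dots,v_l=s'$, with colors $\kappa_1,\dots,\kappa_l$. In the sequence
$$\Sigma_{v_0},\ \Theta_{\kappa_1},\ \Sigma_{v_1},\ \dots,\ \Theta_{\kappa_l},\ \Sigma_{v_l},$$
consecutive cycles share one cell, and other pairs share none. Up to scalars, there is a unique nonzero combination $y$ cancelling all the shared cells. All its coefficients are nonzero.

By the markers, any cycle supported in $\operatorname{supp}y$ is a combination of this sequence. It must cancel the shared cells, so $y$ is a circuit. Replace $\Sigma_{s'}$ by $y$ in the basis $\{\Sigma_v,\Theta_\kappa\}$. In the resulting basis $\mathcal B$, the expansion of $\Sigma_{s'}$ involves $\Sigma_s$. ∎

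If every $\pi_\kappa$ has length zero, then $\partial\sigma$ is isolated, whatever $\mathcal K$ is. So isolation in a single simple resolution does not imply indispensability, and (A2) cannot be omitted from Lemma 2.

## 5. Proof of Theorem D

Put $N=t+3$ and $\Lambda_k=\{z\in\mathbb N^N:\sum z_j=k\}$. Write $\mathbf 1$ for the all-ones vector.

**Lemma 4.** Let $z\in\Lambda_k$ and $S\subset\Lambda_k$, with all these points having $j$-th coordinate zero. Suppose that $z\notin\operatorname{conv}S$ and that the vectors $s-z$, $s\in S$, span a space of dimension at most $N-3$. Then there is $c\in\mathbb N^N$ such that $c_j=0$, at least two further coordinates of $c$ vanish, and $c\cdot z<c\cdot s$ for all $s\in S$.

*Proof.* Omit coordinate $j$ and work in $\mathbb Q^{N-1}$. Choose $c$ satisfying the strict inequalities. The orthogonal complement of the vectors $s-z$ has dimension at least two. It contains $\mathbf 1$ and some nonconstant vector $d$.

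Every $c+\lambda d$ satisfies the same inequalities. The indices of its smallest coordinates for $\lambda\gg0$ are disjoint from those for $\lambda\ll0$. So at some rational $\lambda$ the minimum is attained at least twice. Subtract this minimum times $\mathbf 1$ and clear denominators. ∎

There are only finitely many instances of Lemma 4 with $k<N$. Choose an integer $D\ge1$ such that each has a solution with entries at most $D$, and put $K=2ND$.

Let $W$ consist of the unit vectors $e_1,\dots,e_N$ and all vectors $Ke_j+c$, where $c\in\{0,\dots,D\}^N$ vanishes at $j$ and at two or more further coordinates. Take one variable $x_w$ for each $w\in W$, and define
$$L=\Bigl\{(w\cdot z)_{w\in W}\ :\ z\in\mathbb Z^N,\ \textstyle\sum z_j=0\Bigr\}.$$

Since $W$ contains the unit vectors, $L$ is saturated, contains no nonzero nonnegative vector, and has rank $N-1=t+2$. Since $W$ is invariant under permuting coordinates, $\sum_{w\in W}w$ is a multiple of $\mathbf 1$. Thus $I_L$ is a standard graded toric ideal of codimension $t+2$.

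Every fiber consists of the monomials $\prod_wx_w^{\,w\cdot z-\mu_w}$, where $z$ ranges over a set
$$Q=\{z\in\Lambda_k: w\cdot z\ge\mu_w\text{ for all }w\in W\},$$
for some integers $k$ and $\mu_w$ with $\mu_{e_j}=0$. Call a nonempty $S\subset Q$ *spanning* if $\min_{s\in S}w\cdot s=\mu_w$ for all $w$. The spanning sets are exactly those with gcd $1$, that is, the nonfaces of $\Delta_b$.

Suppose $\beta_{i,b}\ne0$ with $1\le i\le t$. By the Taylor resolution, there is a spanning set of size $i+1$. In particular, each $Q_j=\{z\in Q:z_j=0\}$ is nonempty. Steps 1–3 show that this fiber is basic.

**Step 1: $k<N$.** Evaluating at a point of $Q_j$ gives $\mu_w\le Dk$ for $w=Ke_j+c$. If $k\ge N$, some $z\in\Lambda_k$ has all coordinates at least $\lfloor k/N\rfloor>k/(2N)$. Then $w\cdot z>\mu_w$ for every $w\in W$. So the fiber contains a monomial divisible by every variable, and $\Delta_b$ is a cone. This contradicts $\beta_{i,b}\neq0$.

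**Step 2: some spanning set $V_0$ is contained in every spanning set of size at most $N-2$.**

Let $V_j$ be the vertex set of $\operatorname{conv}Q_j$, which is a face of $\operatorname{conv}Q$. Put $V=\bigcup_jV_j$. Since $K>Dk$, each $w=Ke_j+c$ is smaller at every point of $Q_j$ than at any point of $Q\setminus Q_j$. The same holds for $e_j$. Every $w\in W$ therefore attains its minimum over $Q$ on $V$, so $V$ is spanning.

If every spanning set of size at most $N-2$ contains $V$, take $V_0=V$.

Otherwise, let $S$ be a spanning set with $|S|\le N-2$, and let $z\in V_j\setminus S$. As $z$ is a vertex of $\operatorname{conv}Q$, it is not in $\operatorname{conv}S$. Let $l$ be any index with $z_l=0$.

Suppose the vectors $s-z$, $s\in S\cap Q_l$, spanned a space of dimension at most $N-3$. Lemma 4 would give $w=Ke_l+c\in W$ with $w\cdot z<w\cdot s$ for all $s\in S$. This is impossible, since $S$ is spanning.

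Therefore $|S|=N-2$, $S\subset Q_l$, and the vectors $s-z$ form a basis of
$$\{y: y_l=0,\ \textstyle\sum_p y_p=0\}.$$
This space determines $l$. Hence $j$ is the only zero coordinate of $z$. Since $k<N$, it follows that $z=\mathbf 1-e_j$.

The same argument applies to every spanning set $S'$ of size at most $N-2$, and gives
$$V_j\setminus S'\subset\{\mathbf 1-e_j\}=\{z\}.$$
In particular $V_j\subset S\cup\{z\}\subset Q_j$. As $S\cup\{z\}$ is affinely independent, $V_j=S\cup\{z\}$. Every such $S'$ therefore contains $S$, and we take $V_0=S$.

**Step 3: the fiber is basic.** Suppose $q\in Q\setminus V_0$. If $\tau$ is a face of $\Delta_b$ with at most $t$ vertices, then $\tau\cup\{q\}$ is also a face. Otherwise it would be a spanning set of size at most $t+1=N-2$, which would force $V_0\subset\tau$.

Coning with $q$ now shows that $\widetilde H_{i-1}(\Delta_b)=0$, a contradiction. Thus $Q=V_0$. Since there is a spanning set of size $i+1\le N-2$, we have $|Q|=i+1$, and no proper subset of $Q$ is spanning. So the fiber is basic.

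It follows that $\mathbf{Sc}$ accounts for all Betti numbers in homological degrees at most $t$. Hence $F_{\le t}=\mathbf{Sc}_{\le t}$ in every minimal resolution $F$.

**Step 4: failure in homological degree $t+1$.** Let $b$ now be the degree of the fiber with $k=1$ and all $\mu_w=0$. Here $Q=\{e_1,\dots,e_N\}$.

Every $w\in W$ has at least two zero coordinates, and every pair of indices is the zero set of some $w\in W$. So a subset of $Q$ is spanning exactly when it has at least $N-1$ elements. Thus $\Delta_b$ is the $t$-skeleton of the simplex on $t+3$ vertices, and
$$\beta_{t+1,b}=\binom{t+2}{t+1}=t+2.$$

By Lemma 3, every $(t+1)$-subset of this fiber gives a term of $\mathbf{Sc}_t=F_t$. So $Z_t(F)_b$ is the space of $t$-cycles of $\Delta_b$. Each $t$-face occurs in two nonproportional circuits, namely the boundaries of the two $(t+2)$-subsets containing it. Hence no cycle is isolated. By Theorem B(2), $\mathbf M_{t+1}$ has no basis element of degree $b$. All other Betti numbers of degree $b$ vanish, which completes the proof. ∎

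## References

[BFS] V. Barucci, R. Fröberg, M. Şahin, *On free resolutions of some semigroup rings*, J. Pure Appl. Algebra 218 (2014), 1107–1116.

[BS] D. Bayer, B. Sturmfels, *Cellular resolutions of monomial modules*, J. Reine Angew. Math. 502 (1998), 123–140.

[CFMY] S. Chakraborty, E. Fischer, A. Matsliah, R. Yuster, *Hardness and algorithms for rainbow connection*, J. Comb. Optim. 21 (2011), 330–347.

[CT1] H. Charalambous, A. Thoma, *On the generalized Scarf complex of lattice ideals*, J. Algebra 323 (2010); arXiv:0901.1208.

[CT2] H. Charalambous, A. Thoma, *On simple $\mathcal A$-multigraded minimal resolutions*, Contemp. Math. 502 (2009), 33–44; arXiv:0901.1196.

[CTV] H. Charalambous, A. Thoma, M. Vladoiu, *Binomial fibers and indispensable binomials*, J. Symbolic Comput. 74 (2016); arXiv:1501.05142.

[Ph] J. Phan, *Minimal monomial ideals and linear resolutions*, arXiv:math/0511032.

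[PS] I. Peeva, B. Sturmfels, *Generic lattice ideals*, J. Amer. Math. Soc. 11 (1998), 363–373.

[PV] I. Peeva, M. Velasco, *Frames and degenerations of monomial resolutions*, Trans. Amer. Math. Soc. 363 (2011).

[Sa] H. Sabzrou, *Scarf lattice ideals*, Port. Math. 68 (2011), 369–380.

[SS] M. Şahin, L. G. Stella, *Gluing semigroups and strongly indispensable free resolutions*, arXiv:1710.09298.
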